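\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\Ep}[2]{\mathbb{E}_{{#1}}\left[{#2}\right]}
\newcommand{\One}[1]{{\mathbbm{1}}\{{#1}\}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\def\Zcal{\mathcal{Z}}
\def\Ucal{\mathcal{U}}
\def\thresh{\mathsf{t}}
\def\score{\mathsf{s}}
\def\d{\mathsf{d}}

\title{A Direct Proof of the Unified Theorem\\ of Conformal Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barber and Tibshirani derived the coverage guarantees of many conformal methods
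from a single theorem. It bounds the Type I error of a conditional p-value by
the nominal level plus the total variation distance between two joint laws of a
score and a threshold. Their proof combines the superuniformity of p-values with
a lemma that converts between p-values and quantiles. We prove the same theorem
without either result, in two displayed lines, by evaluating the definition of
the threshold just to its left and just to its right. The argument also gives
the Monte Carlo and unnormalized versions of the theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Conformal prediction \citep{vovk2005algorithmic} turns the output of any fitted
model into a prediction set whose coverage is guaranteed when the data are
exchangeable. Several variants adapt it to other settings and goals. These
include weighted conformal prediction for a known distribution shift
\citep{tibshirani2019conformal,prinster2024conformal}, nonexchangeable conformal
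prediction for an unknown one \citep{barber2023conformal}, and
randomly-localized conformal prediction for approximate conditional coverage
\citep{hore2025conformal}.

\citet{barber2025unifying} showed that these methods can all be analyzed in the
same way. The analyst conditions on some partial information about the data,
posits a conditional distribution for the data, and computes a p-value from it.
Their main theorem says how much validity can be lost if the posited
distribution is wrong, and the guarantees for the individual methods follow from
it. Given how much rests on this theorem, it is worth knowing how little is
needed to prove it.

\paragraph{Our contributions.}

We prove the theorem, with its hypotheses and conclusion unchanged, directly
from the definitions (Section \ref{sec:proof}). The original argument first
controls the p-value under the posited model, and then passes to a threshold for
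the score, back and forth, through an equivalence proved in an appendix. We
never consider the distribution of the p-value under the posited model, and we
need no such equivalence. Instead we use one chain of inequalities, which says
that the upper tail of the posited score distribution jumps across the level
$\alpha$ at the threshold. This chain does not depend on normalization, and it
applies to random distributions too, so it also yields the extensions in Section
\ref{sec:ext}.

\paragraph{Additional related work.}

The only earlier proof of the theorem that we know of is that of
\citet{barber2025unifying}, and we compare the two in Section
\ref{sec:comparison}. Numbered references to that paper follow the April 2025
arXiv version.

The ideas that we use are classical. Bracketing $\alpha$ between the open and
closed tails at a critical value is how one constructs the Neyman--Pearson test
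\citep[Section 3.2]{lehmann2022testing} and the permutation test of
\citet{hoeffding1952large}. Reading a coverage bound off the definition of a
weighted quantile is the approach of \citet{tibshirani2019conformal} and
\citet{barber2023conformal}. Paying a total variation distance to change the
null distribution goes back at least to \citet{kraft1955conditions}, and was
used for misspecified conditional tests by \citet{berrett2020conditional}. See
\citet{tibshirani2026lens} for other consequences of classical testing theory in
conformal prediction. The symmetrization step in our Monte Carlo extension is
due to \citet{harrison2012conservative}.

\section{Background}
\label{sec:background}

We recall the framework of \citet{barber2025unifying}. The data
$Z=(Z_1,\dots,Z_{n+1})\in\Zcal^{n+1}$ consist of $n$ training points and a test
point. A method is specified by three objects:
\begin{itemize}
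\item a random variable $U\in\Ucal$, the \emph{partial information}, which
  determines $Z$ up to the order of its entries;
\item a \emph{score function} $\score:\Zcal^{n+1}\times\Ucal\to\R$;
\item a \emph{posited conditional distribution} $Q_{Z\mid U}$, where each
  $Q_{Z\mid U=u}$ is supported on the finitely many orderings of the data points
  revealed by $u$.
\end{itemize}
The true joint distribution $P_{Z,U}$ is not assumed to agree with
$Q_{Z\mid U}$.

Let $\mu_u$ be the distribution of $\score(Z,u)$ when $Z\sim Q_{Z\mid U=u}$.
This is a distribution on $\R$ with finite support. We write $\mu_u(x,\infty)$
and $\mu_u[x,\infty)$ for the masses of its open and closed upper tails. The
p-value is the closed tail at the observed score:
\begin{equation}
\label{eqn:pvalue}
p=\mu_U[S,\infty), \quad \text{where} \quad S=\score(Z,U).
\end{equation}
The prediction set at level $1-\alpha$ keeps the candidate responses whose
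p-value exceeds $\alpha$, so its miscoverage probability is $\PP{p\leq\alpha}$.

The threshold is $T=\thresh_\alpha(U)$, where $\thresh_\alpha(u)$ is the
level-$(1-\alpha)$ quantile of $\mu_u$:
\begin{equation}
\label{eqn:threshold}
\thresh_\alpha(u)
=\inf\big\{x\in\R:\mu_u(-\infty,x]\geq 1-\alpha\big\}
=\inf\big\{x\in\R:\mu_u(x,\infty)\leq\alpha\big\}.
\end{equation}
It is finite for $0\leq\alpha<1$, since the tail equals $1$ to the left of the
support and $0$ to the right.\footnote{As usual, $\score$ is measurable and
  $Q_{Z\mid U}$ is a kernel. Then $p$ is measurable, and so is $T$, because the
  infimum in \eqref{eqn:threshold} can be taken over rational $x$.}

Finally, $\dtv(P,Q)=\sup_A|P(A)-Q(A)|$ is the total variation (TV) distance.

\section{A direct argument}
\label{sec:direct}

\subsection{Main theorem}

Write $P_{S,T}$ for the law of $(S,T)$ under $P_{Z,U}$. For any distribution
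$Q_U$ on $\Ucal$, let $Q_{Z,U}=Q_{Z\mid U}\times Q_U$, and write $Q_{S,T}$ for
the law of $(S,T)$ under $Q_{Z,U}$.

\begin{theorem}[{\citealp[Theorem 2]{barber2025unifying}}]
\label{thm:main}
For every $P_{Z,U}$ and every $\alpha\in[0,1]$, if $(Z,U)\sim P_{Z,U}$ then
\[
\PP{p\leq\alpha}\leq\alpha+\inf_{Q_U}\,\dtv(P_{S,T},Q_{S,T}),
\]
with $Q_U$ ranging over all distributions on $\Ucal$.
\end{theorem}

Two remarks clarify what a proof has to accomplish.

\begin{remark}
\label{rmk:weaker}
Since $(S,T)$ is a function of $(Z,U)$, the theorem implies the same bound with
$\dtv(P_{Z,U},Q_{Z,U})$ in place of $\dtv(P_{S,T},Q_{S,T})$. That weaker bound
holds for any test of level $\alpha$ under $Q_{Z\mid U}$. The strength of the
theorem lies in comparing only the laws of the two numbers $S$ and $T$.
\end{remark}

\begin{remark}
\label{rmk:finite}
The stronger bound does not follow from general properties of p-values alone,
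because it can fail when $\mu_u$ has infinite support. Step outside the
framework by taking $Z\in\R$, $\score(z,u)=z$, and $\Ucal=\{0,1\}$. For
$0<\alpha<1$, let
\[
\mu_0=\alpha\cdot\delta_0+(1-\alpha)\sum_{k\geq1}2^{-k}\cdot\delta_{-1/k},
\qquad \mu_1=\delta_0.
\]
Both thresholds equal $0$. If $P_{Z,U}=\delta_{(0,0)}$, then $p=\alpha$ almost
surely. But $Q_U=\delta_1$ gives $Q_{S,T}=\delta_{(0,0)}=P_{S,T}$, so the bound
would read $1\leq\alpha$. Any proof must therefore use the assumption on the
support. Ours uses it to choose $\epsilon$ below.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proof}
The case $\alpha=1$ is trivial, so let $\alpha<1$. Fix $u$ and put
$t=\thresh_\alpha(u)$. Choose $\epsilon>0$ so that $[t-\epsilon,t+\epsilon]$
contains none of the finitely many support points of $\mu_u$, except possibly
$t$. Then
\begin{equation}
\label{eqn:jump}
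\mu_u(t,\infty)=\mu_u(t+\epsilon,\infty)
\;\leq\;\alpha\;<\;
\mu_u(t-\epsilon,\infty)=\mu_u[t,\infty),
\end{equation}
where the equalities hold by the choice of $\epsilon$, and the inequalities hold
because $t$ is the infimum in \eqref{eqn:threshold} and the tail is
nonincreasing.

By the right half of \eqref{eqn:jump}, $S\leq T$ forces $p>\alpha$. By the left
half, averaged over $u\sim Q_U$, we have $Q_{S,T}\{S>T\}\leq\alpha$. Hence, for
every $Q_U$,
\begin{equation}
\label{eqn:finish}
\PP{p\leq\alpha}\leq P_{S,T}\{S>T\}
\leq\alpha+P_{S,T}\{S>T\}-Q_{S,T}\{S>T\},
\end{equation}
and the last difference is at most $\dtv(P_{S,T},Q_{S,T})$.
\end{proof}

\subsection{Comparison with the original proof}
\label{sec:comparison}

Both proofs end by comparing the two probabilities of $\{S>T\}$. To get there,
\citet{barber2025unifying} rely on two supporting results.
\begin{itemize}
\item \emph{Superuniformity}: $p\leq\alpha$ has probability at most $\alpha$
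  under the posited model. This is quoted as a standard fact, without proof.
\item \emph{Their Lemma 1}: $p\leq\alpha$ if and only if $S>T$. One implication
  is used under $P$ and the other under $Q$. The proof, in their Appendix A.1,
  sorts the support, identifies the quantile through a minimal index of partial
  sums, and treats two cases.
\end{itemize}
The two outer inequalities of \eqref{eqn:jump} occur inside that appendix proof,
as bounds on partial sums. However, the left one is not retained in the
statement of the lemma, so the bound $Q_{S,T}\{S>T\}\leq\alpha$ has to be
recovered afterwards from superuniformity.

Our proof simplifies this in two ways. It obtains both inequalities from the
infimum itself, with no need to locate the quantile or to show that the infimum
is attained. It then applies them as they stand, which removes the detour
through p-values under $Q$.

The two supporting results now become consequences. Superuniformity is Theorem
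\ref{thm:main} with $P_{Z,U}=Q_{Z,U}$. The remaining implication of their lemma,
which is useful for writing prediction sets in quantile form, follows from
$\mu_u[x,\infty)\leq\mu_u(t,\infty)\leq\alpha$ for $x>t$.

\section{Extensions of the argument}
\label{sec:ext}

\citet{barber2025unifying} also give Monte Carlo and unnormalized versions of
their theorem. Both follow from \eqref{eqn:jump}, with the short proofs given in
Appendix \ref{app:proofs}.

\subsection{Monte Carlo p-values}

Let $R_{Z\mid U}$ be a proposal distribution such that $R_{Z\mid U=u}$ and
$Q_{Z\mid U=u}$ are mutually absolutely continuous for each $u$. Let $w_u$ be a
finite, nonnegative version of $\d Q_{Z\mid U=u}/\d R_{Z\mid U=u}$. Fix
$M\geq1$, set $Z^{(0)}=Z$, and given $(Z,U)$, draw $Z^{(1)},\dots,Z^{(M)}$
i.i.d.\ from $R_{Z\mid U}$. With $S_m=\score(Z^{(m)},U)$ and
$W_m=w_U(Z^{(m)})$, define
\[
\tilde\mu=\frac{\sum_{m=0}^M W_m\cdot\delta_{S_m}}{\sum_{m=0}^M W_m},
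\qquad \tilde p=\tilde\mu[S,\infty),
\qquad \tilde T=\inf\big\{x\in\R:\tilde\mu(x,\infty)\leq\alpha\big\}.
\]
The denominator is positive almost surely, since $W_1$ is. Thus $\tilde p$ is
the importance sampling p-value, and $R_{Z\mid U}=Q_{Z\mid U}$ gives simple
Monte Carlo. Write $P_{S,\tilde T}$ and $Q_{S,\tilde T}$ for the laws of
$(S,\tilde T)$ when this procedure starts from $(Z,U)\sim P_{Z,U}$ and from
$(Z,U)\sim Q_{Z,U}$, respectively.

\begin{theorem}
\label{thm:mc}
For every $\alpha\in[0,1]$, if $(Z,U)\sim P_{Z,U}$ then
\[
\PP{\tilde p\leq\alpha}
\leq\alpha+\inf_{Q_U}\,\dtv(P_{S,\tilde T},Q_{S,\tilde T})
\leq\alpha+\inf_{Q_U}\,\dtv(P_{Z,U},Q_{Z,U}).
\]
\end{theorem}

The outer bound recovers Theorems 8 and 9 of \citet{barber2025unifying}. The
middle one is a refinement of the kind that they prove for simple Monte Carlo,
with a different threshold, and mention without details for importance sampling.

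\subsection{Unnormalized $Q_{Z\mid U}$}

Now let each $Q_{Z\mid U=u}$, and hence each $\mu_u$, be a finitely supported
measure with any finite total mass. Define $p$ by \eqref{eqn:pvalue}, and
$\thresh_\alpha(u)$ by the second infimum in \eqref{eqn:threshold}, which may
now equal $-\infty$. For a distribution $Q_U$, let $Q_{S,T}$ be the image of the
measure $Q_{Z\mid U}\times Q_U$ under $(S,T)$.

\begin{theorem}[{\citealp[Theorem 10]{barber2025unifying}}]
\label{thm:un}
For every $\alpha\geq0$, if $(Z,U)\sim P_{Z,U}$ then
\[
\PP{p\leq\alpha}\leq\alpha+\inf_{Q_U}\,\sup_A\,
\big\{P_{S,T}(A)-Q_{S,T}(A)\big\},
\]
with $A$ ranging over Borel subsets of $\R\times[-\infty,\infty)$.
\end{theorem}

The original proof uses two further lemmas: a superuniformity result for
measures, quoted from \citet{harrison2012conservative}, and an unnormalized form
of their Lemma 1. We need neither.

\section{Discussion}

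The original proof of Theorem \ref{thm:main} is already short once its two
supporting results are granted. The gain here is that both can be dropped, and
that what replaces them is the single line \eqref{eqn:jump}. Its two halves have
separate roles. The right half shows that the test can reject only when $S>T$,
whatever the true distribution may be. The left half shows that $S>T$ has
probability at most $\alpha$ under the posited model, whatever $Q_U$ may be.
Since the theorem is unchanged, the coverage results that
\citet{barber2025unifying} deduce from it carry over as they are. The work in
those applications lies in choosing $U$ and $Q_U$ and in bounding the TV
distance, and our argument does not shorten that part.

{\small
\begin{thebibliography}{99}

\bibitem[Barber and Tibshirani(2025)]{barber2025unifying}
R.~F. Barber and R.~J. Tibshirani.
Unifying different theories of conformal prediction.
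arXiv:2504.02292, 2025.

\bibitem[Barber et~al.(2023)]{barber2023conformal}
R.~F. Barber, E.~J. Cand\`es, A.~Ramdas, and R.~J. Tibshirani.
Conformal prediction beyond exchangeability.
\emph{Annals of Statistics}, 51(2):816--845, 2023.

\bibitem[Berrett et~al.(2020)]{berrett2020conditional}
T.~B. Berrett, Y.~Wang, R.~F. Barber, and R.~J. Samworth.
The conditional permutation test for independence while controlling for
confounders.
\emph{Journal of the Royal Statistical Society: Series B}, 82(1):175--197, 2020.

\bibitem[Harrison(2012)]{harrison2012conservative}
M.~T. Harrison.
Conservative hypothesis tests and confidence intervals using importance
sampling.
\emph{Biometrika}, 99(1):57--69, 2012.

\bibitem[Hoeffding(1952)]{hoeffding1952large}
W.~Hoeffding.
The large-sample power of tests based on permutations of observations.
\emph{Annals of Mathematical Statistics}, 23(2):169--192, 1952.

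\bibitem[Hore and Barber(2025)]{hore2025conformal}
R.~Hore and R.~F. Barber.
Conformal prediction with local weights: randomization enables robust
guarantees.
\emph{Journal of the Royal Statistical Society: Series B}, 87(2):549--578, 2025.

\bibitem[Kraft(1955)]{kraft1955conditions}
C.~Kraft.
Some conditions for consistency and uniform consistency of statistical
procedures.
\emph{University of California Publications in Statistics}, 2:125--142, 1955.

\bibitem[Lehmann and Romano(2022)]{lehmann2022testing}
E.~L. Lehmann and J.~P. Romano.
\emph{Testing Statistical Hypotheses}.
Springer, fourth edition, 2022.

\bibitem[Prinster et~al.(2024)]{prinster2024conformal}
D.~Prinster, S.~Stanton, A.~Liu, and S.~Saria.
Conformal validity guarantees exist for any data distribution (and how to find
them).
In \emph{International Conference on Machine Learning}, 2024.

\bibitem[Tibshirani et~al.(2019)]{tibshirani2019conformal}
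R.~J. Tibshirani, R.~F. Barber, E.~J. Cand\`es, and A.~Ramdas.
Conformal prediction under covariate shift.
In \emph{Advances in Neural Information Processing Systems}, 2019.

\bibitem[Tibshirani et~al.(2026)]{tibshirani2026lens}
R.~J. Tibshirani, R.~F. Barber, and A.~Ramdas.
Conformal prediction through the lens of hypothesis testing: universality,
impossibility, and optimality.
arXiv:2608.27310, 2026.

\bibitem[Vovk et~al.(2005)]{vovk2005algorithmic}
V.~Vovk, A.~Gammerman, and G.~Shafer.
\emph{Algorithmic Learning in a Random World}.
Springer, 2005.

\end{thebibliography}}

\appendix

\section{Additional proofs}
\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:mc}}

We may assume $\alpha<1$. Since $\tilde\mu$ has finite support,
\eqref{eqn:jump} holds with $\tilde\mu$ and $\tilde T$ in place of $\mu_u$ and
$t$. The right half shows that $S\leq\tilde T$ forces $\tilde p>\alpha$. The
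left half reads
\[
\sum_{m=0}^M W_m\cdot\One{S_m>\tilde T}\leq\alpha\sum_{m=0}^M W_m.
\]
Fix $U=u$, and let $\mathbb{E}_R$ denote expectation when all of
$Z^{(0)},\dots,Z^{(M)}$ are i.i.d.\ from $R_{Z\mid U=u}$. Drawing $Z^{(0)}$ from
$Q_{Z\mid U=u}$ instead multiplies the joint density by $W_0$. So under the
posited model, the probability of $S>\tilde T$ given $U=u$ is
\[
\Ep{R}{W_0\cdot\One{S_0>\tilde T}}
=\frac{1}{M+1}\,\Ep{R}{\sum_{m=0}^M W_m\cdot\One{S_m>\tilde T}}
\leq\alpha\,\Ep{R}{W_0}=\alpha,
\]
where the first equality holds because $\tilde T$ is symmetric in
$Z^{(0)},\dots,Z^{(M)}$. Averaging over $u\sim Q_U$ gives
$Q_{S,\tilde T}\{S>\tilde T\}\leq\alpha$, and the first bound follows as in
\eqref{eqn:finish}.

For the second bound, fix a Borel set $A$, and let $k(z,u)\in[0,1]$ be the
probability that $(S,\tilde T)\in A$ when the procedure starts from $(z,u)$.
Then
\[
\big|P_{S,\tilde T}(A)-Q_{S,\tilde T}(A)\big|
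=\bigg|\int k\,\d P_{Z,U}-\int k\,\d Q_{Z,U}\bigg|
\leq\dtv(P_{Z,U},Q_{Z,U}).
\]
Taking the supremum over $A$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:un}}

Fix $u$ and put $t=\thresh_\alpha(u)$. We claim that $\mu_u(t,\infty)\leq\alpha$,
and that $\mu_u[x,\infty)>\alpha$ for every real $x\leq t$. If $t$ is finite,
both claims follow from \eqref{eqn:jump}, whose derivation did not use the total
mass of $\mu_u$. If $t=-\infty$, then every tail of $\mu_u$ is at most $\alpha$,
which gives the first claim, and the second is vacuous.

As before, it follows that $Q_{S,T}\{S>T\}\leq\alpha$ and that $S\leq T$ forces
$p>\alpha$. Hence \eqref{eqn:finish} holds, and the difference appearing there
is at most $\sup_A\{P_{S,T}(A)-Q_{S,T}(A)\}$. \qed

\end{document}
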